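\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{corm}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\TT}{\widehat{\mathrm{T}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bq}{/\!\!/}
\newcommand{\x}{\times}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous coordinates in cohomogeneity two]{Homogeneous coordinates for cohomogeneity-two torus actions on non-negatively curved manifolds}
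\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Galaz-Garc\'ia and Kerin proved that if a closed, simply connected manifold $M^n$, $4 \leq n \leq 6$, carries a non-negatively curved metric of maximal symmetry rank, then all smooth, effective $\T^{n-2}$ actions on $M^n$ are equivalent to isometric actions on normal biquotients. We give a short proof which treats the three dimensions together and uses no classification of torus actions, of biquotients or of the manifolds involved. The equivalence comes from a single map, whose components are sections of at most four line bundles.
\end{abstract}

\maketitle

Non-negatively curved manifolds are best understood when they have many symmetries. Since the work of Hsiang and Kleiner \cite{HK} and of Grove and Searle \cite{GrS} in positive curvature, a standard measure of symmetry has been the \emph{symmetry rank}, that is, the rank of the isometry group. For closed, simply connected $n$-manifolds of non-negative sectional curvature with $4 \leq n \leq 6$, its maximal value is $n-2$. Galaz-Garc\'ia and Searle \cite{GGS} found the manifolds which attain this value, and Galaz-Garc\'ia and Kerin \cite{GK} then described all cohomogeneity-two torus actions on them.

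To state their theorem, let $\G$ be a compact Lie group with a bi-invariant metric. If a closed subgroup $\U \subset \G \x \G$ acts freely on $\G$ by left and right translations, then the Riemannian quotient $\G \bq \U$ is a \emph{normal biquotient}.

\begin{main}[Galaz-Garc\'ia--Kerin]
\label{T:A}
Let $M$ be a closed, simply connected manifold of dimension $n \in \{4,5,6\}$, and suppose that some metric on $M$ has non-negative curvature and maximal symmetry rank. Then $M$, equipped with any smooth, effective $\T^{n-2}$ action, is equivariantly diffeomorphic to a normal biquotient on which $\T^{n-2}$ acts effectively by isometries.
\end{main}

Note that the action need not preserve the given metric. The purpose of this article is to give a simpler proof of Theorem \ref{T:A}.

The proof in \cite{GK} starts from the list of manifolds in \cite{GGS} and from the theorems of Orlik and Raymond \cite{OR} and Oh \cite{Oh82, Oh83}, by which an action is determined by its weighted orbit space. It enumerates the possible weights, enumerates the free linear torus actions on $\sph^3 \x \sph^3$, and matches the two lists dimension by dimension. More general results have been obtained since by Wiemeler \cite{Wi15}, by Escher and Searle \cite{ES}, who include a streamlined treatment of isometric actions for $n \leq 6$, and by Dong, Escher and Searle \cite{DES}. Most recently, Bartel \cite{Ba} has deduced a version for almost non-negative curvature from \cite{DES} and \cite{GWY}.

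The shortest proof of Theorem \ref{T:A} that we can assemble from the literature bounds the number of edges of the orbit space, builds a model with the correct weights by the moment-angle construction of Davis and Januszkiewicz \cite{DJ}, and invokes a uniqueness theorem for smooth actions with given weights \cite{Wi20, KK}. The difficulty then lies in the uniqueness theorem, because the orbit map has no cross-section which is smooth up to the boundary. In \cite{Wi20} this is overcome by determining the equivariant diffeomorphisms of the local models and then constructing a suitably regular cross-section, one face at a time.

Our proof neither quotes nor reproves a uniqueness theorem, and it involves no weights and no such cross-section. The orbit space is a polygon with at most four edges. The preimage of each edge is the zero set of a section of a line bundle. On the bundle $P$ of unit frames of these line bundles the sections become complex-valued functions, and these functions define the right-hand map in a pair of principal torus bundles
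\[
M \longleftarrow P \lra Z, \qquad Z = \sph^4,\ \sph^5 \ \text{or} \ \sph^3 \x \sph^3.
\]
Since $Z$ is $2$-connected, the right-hand bundle is trivial. It follows that $M$ is the quotient of $Z$ by a free, linear torus action. Apart from textbook material, the only results used are the description of the orbit space by Kim, McGavran and Pak and an elementary case of Schwarz's theorem on invariant functions. Both are also needed in the proof just described.

The ingredients are not new. The use of line bundles with sections as homogeneous coordinates is borrowed from toric geometry, see Cox \cite{Co}. Line bundles attached to facets appear in \cite{DJ}, and the equations for $Z$ are the usual ones for moment-angle manifolds \cite{BP}. Our contribution is the observation that these coordinates can be constructed on $M$ before $M$ has been identified, and that they identify it.

Grove and Wilking \cite{GW} proved that an effective, isometric circle action on a closed, simply connected, non-negatively curved $4$-manifold is contained in a smooth, effective $\T^2$ action. As in \cite{GK}, Theorem \ref{T:A} therefore has the following consequence.

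\begin{corm}[\cite{GK}]
Up to equivariant diffeomorphism, every such circle action is an isometric action on a normal biquotient.
\end{corm}

Section \ref{S:prelim} fixes notation and states the two quoted results. In Section \ref{S:orbit} the orbit space is shown to be a bigon, a triangle or a square. Section \ref{S:models} deals with the three manifolds $Z$ and their quotients. The map $P \to Z$ is constructed in Section \ref{S:coords}, which ends with the proof of Theorem \ref{T:A}.

\section{Definitions and notation}
\label{S:prelim}

Throughout, $M$ is a closed, simply connected manifold of dimension $n \geq 4$ with a smooth, effective action of $\T = \T^{n-2}$. We write $\pi : M \to M^*$ for the orbit map and $\T_p$ for the isotropy group at $p$. Homology and cohomology have integer coefficients.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.7]{KMP}}]
\label{T:KMP}
The space $M^*$ is homeomorphic to a closed $2$-disk, and the action is free over its interior. The boundary consists of $m \geq n-2$ points with isotropy $\T^2$, and of $m$ open arcs between them with circle isotropy.
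\end{thm}

These points are the \emph{vertices} of $M^*$, and the closed arcs $F_1, \dots, F_m$ are its \emph{edges}. If $\dim \T_p = d$, then $\T_p$ is a torus acting faithfully on the $(d+2)$-dimensional normal space to the orbit. By the slice theorem, the orbit has an invariant neighbourhood of the form
\begin{equation}
\label{E:chart}
\T^{n-2-d} \x \C^d \x \R^{2-d} \ni (t,w,y), \qquad p = (1,0,0).
\end{equation}
Here $\T = \T^{n-2-d} \x \T_p$, the first factor translates $t$, and $\T_p \cong (\sph^1)^d$ rotates the coordinates $w_j$.

By Schwarz's theorem \cite{Sc}, every smooth, invariant function on \eqref{E:chart} is a smooth function of $(|w_1|^2, \dots, |w_d|^2, y)$; see \cite[Section 2]{Wi20} for this special case. Hence these coordinates make $M^*$ a smooth surface with corners, and $\pi$ is smooth. By Taylor's formula, it also follows that a smooth, invariant function which vanishes on $\{w_j = 0\}$ is the product of $|w_j|^2$ and a smooth, invariant function.

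The set $M_i = \pi^{-1}(F_i)$ is given locally by an equation $w_j = 0$, so it is a closed, invariant submanifold of codimension two. It is fixed by a circle $C_i \subset \T$, which rotates its normal planes with weight one. An identification $C_i \cong \sph^1$ thus makes the normal bundle $\nu_i$ of $M_i$ a $\T$-equivariant complex line bundle.

\section{Orbit spaces of cohomogeneity-two torus actions}
\label{S:orbit}

The results of this section are known; see \cite[Proposition A.1]{Re} for the first and \cite{GGS, GWY} for the second, while the third is a standard fact about surfaces. We include direct proofs.

\begin{lem}
\label{L:betti}
The number of edges is $m = n - 2 + b_2(M)$. In particular, it is the same for all smooth, effective $\T$ actions on $M$.
\end{lem}

\begin{proof}
The orbits over the vertices have codimension four, so deleting them does not change $H_1(M)$ or $H_2(M)$. Deleting the rest of the $M_i$ leaves a principal $\T$-bundle over an open disk, which is homotopy equivalent to an orbit. The exact sequence of this pair of open sets and the Thom isomorphism give
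\[
H_2(\T) \lra H_2(M) \lra \Z^m \lra H_1(\T) \lra H_1(M) = 0,
\]
where the $i$th generator of $\Z^m$, a normal disk to $M_i$, is sent to $[C_i]$. Thus the circles $C_i$ generate $H_1(\T) = \Z^{n-2}$, and the product maps $C_i \x C_j \to \T$ generate $H_2(\T) = \Lambda^2 H_1(\T)$. The maps $\T \to M$, $t \mapsto tp$, are all homotopic, and for $p \in M_i$ the composition $C_i \x C_j \to \T \to M$ factors through the circle $C_j$. Hence the first arrow is zero, and the formula follows by counting ranks.
\end{proof}

\begin{lem}
\label{L:GB}
If the action preserves a metric of non-negative curvature, then $m \leq 4$.
\end{lem}

\begin{proof}
By O'Neill's formula, the quotient metric on the interior of $M^*$ has curvature $\kappa \geq 0$. To examine the boundary, consider the surface $\Sigma = \{1\} \x \R^d \x \R^{2-d}$ in \eqref{E:chart}. The $t$-directions and $\sqrt{-1}\,\R^d$ span a smooth complement $V$ to the tangent bundle of $\Sigma$, and $V$ is the tangent space to the orbit wherever all $w_j \neq 0$. Orthogonal projection to $V^\perp$ therefore defines a smooth metric on all of $\Sigma$, which is the quotient metric on the part $\{w_1, \dots, w_d \geq 0\}$. The reflections $w_j \mapsto -w_j$ are induced by elements of $\T_p$, so they are isometries of $\Sigma$. Their fixed curves are thus geodesics, and are orthogonal if $d=2$.

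The resulting charts $(|w_1|, \dots, |w_d|, y)$ on $M^*$ are smoothly compatible, since near its zero set each $|w_j|$ changes only by a smooth, positive factor. In these charts $M^*$ is a Riemannian disk with geodesic edges and $m$ right angles. By the Gauss--Bonnet theorem,
\[
2\pi = \int_{M^*} \kappa + \frac{m\pi}{2} \geq \frac{m\pi}{2}. \qedhere
\]
\end{proof}

\begin{lem}
\label{L:polygon}
Any two smooth surfaces with corners which are homeomorphic to a closed disk and have the same number $m \geq 2$ of corners are diffeomorphic.
\end{lem}

\begin{proof}
Orient the surfaces and match neighbourhoods of the corners, in cyclic order, by oriented charts. Extend this identification over the edges. Along each edge choose an inward-pointing vector field which is the transverse coordinate field near both ends. The flows of these fields extend the identification to neighbourhoods of the boundaries. A smooth curve close and parallel to the boundary, and its image, bound smooth disks. The identification extends across these disks, because collars are unique up to isotopy and every orientation-preserving diffeomorphism of the circle is isotopic to the identity.
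\end{proof}

\section{Torus quotients of $\sph^4$, $\sph^5$ and $\sph^3 \x \sph^3$}
\label{S:models}

For $m \in \{2,3,4\}$ let $f_1, \dots, f_m$ be the functions of $q = (a,b) \in \R^2$ in the table below, and set
\[
Q = \{ q \in \R^2 \mid f_i(q) \geq 0 \text{ for all } i \}, \qquad
Z = \{ (q,z) \in \R^2 \x \C^m \mid |z_i|^2 = f_i(q) \text{ for all } i \}.
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l|l}
m & f_1, \dots, f_m & Q & Z & \G/\HH \\ \hline
2 & a,\ 1-a-b^2 & \text{bigon} & \sph^4 \subset \R \x \C^2 & \SO(5)/\SO(4) \\
3 & a,\ b,\ 1-a-b & \text{triangle} & \sph^5 \subset \C^3 & \SO(6)/\SO(5) \\
4 & a,\ 1-a,\ b,\ 1-b & \text{square} & \sph^3 \x \sph^3 \subset \C^2 \x \C^2 & \SO(4)^2/\SO(3)^2
\end{array}
\]
The set $Q$ is a disk with $m$ corners. Its edges are the sets $Q \cap \{f_i = 0\}$, and $df_i$ never vanishes. The fourth column is obtained by eliminating $a$ (and $b$, if $m \geq 3$) from the equations for $Z$. The torus $\TT = (\sph^1)^m$ acts on $Z$ by rotating the coordinates $z_i$. The last column presents $Z$ as a homogeneous space with $\TT \subset \G$.

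\begin{lem}
\label{L:biq}
If a subtorus $\K \subset \TT$ acts freely on $Z$, then $Z/\K$ is a normal biquotient on which $\TT/\K$ acts by isometries.
\end{lem}

\begin{proof}
Since $\K$ acts freely on $\G/\HH$, the two-sided action of $\K \x \HH$ on $\G$ is free, and $Z/\K = \G \bq (\K \x \HH)$. Left translations by $\TT$ commute with this action and preserve any bi-invariant metric.
\end{proof}

Such quotients can be recognized as follows.

\begin{lem}
\label{L:recognize}
Let $\T \x \TT$ act smoothly on a manifold $P$. Suppose that there are a $\T$-equivariant principal $\TT$-bundle $P \to M$ and a $\TT$-equivariant principal $\T$-bundle $P \to Z$. Then there are a subtorus $\K \subset \TT$ acting freely on $Z$ and an isomorphism $\TT/\K \cong \T$ with respect to which $M$ is equivariantly diffeomorphic to $Z/\K$.
\end{lem}

\begin{proof}
As $H^2(Z) = 0$, the bundle $P \to Z$ is trivial, and so has a closed connection form. The average of this form over $\TT$ is again a closed connection form, and defines a $\TT$-invariant flat connection. As $Z$ is simply connected, its horizontal leaves give a trivialization $P = Z \x \T$. The group $\TT$ permutes the leaves $Z \x \{t\}$ and commutes with $\T$. Hence
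\[
u \cdot (x,t) = (ux, \lambda(u)^{-1} t), \qquad u \in \TT,\ (x,t) \in Z \x \T,
\]
for a smooth homomorphism $\lambda : \TT \to \T$.

Since $M$ is simply connected, the homotopy sequence of $P \to M$ shows that $\lambda$ is surjective on fundamental groups. A surjection of lattices splits, so $\TT \cong \K \x \T$, where $\K$ is a torus and $\lambda$ is the second projection. The torus $\K$ preserves $Z \x \{1\} \subset P$, and therefore acts freely on $Z$. Dividing $P$ first by the second factor of $\TT$ and then by $\K$, we see that $x \mapsto [x,1]$ induces a diffeomorphism $Z/\K \to P/\TT = M$. It is equivariant because $[ux,1] = [x,\lambda(u)]$.
\end{proof}

\section{Homogeneous coordinates}
\label{S:coords}

Assume that $M^*$ has $m \leq 4$ edges. As $m \geq n-2 \geq 2$, Lemma \ref{L:polygon} allows us to identify $M^*$ with the corresponding polygon $Q$. Number the edges so that $f_i$ vanishes on $F_i$.

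\begin{lem}
\label{L:line}
For each $i$ there is a $\T$-equivariant Hermitian line bundle $L_i \to M$ with an equivariant section $s_i$, transverse to the zero section, such that $|s_i|^2 = f_i \circ \pi$.
\end{lem}

\begin{proof}
Identify an invariant tubular neighbourhood $N$ of $M_i$ with the total space of $\nu_i$, and pull $\nu_i$ back to $N$. The tautological section $v \mapsto v$ of the pull-back is equivariant, vanishes transversally along $M_i$, and trivializes the bundle over $N \setminus M_i$. Use this trivialization to glue the bundle to $(M \setminus M_i) \x \C$, and extend the section by the constant $1$. This defines $L_i$ and $s_i$.

Choose an invariant Hermitian metric on $L_i$. The invariant functions $|s_i|^2$ and $f_i \circ \pi$ are positive off $M_i$. In a neighbourhood \eqref{E:chart} in which $M_i = \{w_1 = 0\}$, each is $|w_1|^2$ times a smooth function. Both of these factors are positive on $M_i$, the first by transversality and the second because $df_i \neq 0$. Hence $(f_i \circ \pi)/|s_i|^2$ extends to a smooth, positive, invariant function on $M$. Multiply the metric by this function.
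\end{proof}

Now let
\[
P = \{ (p, e_1, \dots, e_m) \mid p \in M,\ e_i \in (L_i)_p,\ |e_i| = 1 \}.
\]
This is a principal $\TT$-bundle over $M$, with $u \in \TT$ acting by $e_i \mapsto \bar u_i e_i$. The action of $\T$ on the bundles $L_i$ gives an action on $P$ which commutes with $\TT$ and covers the action on $M$. Define
\[
\Phi : P \lra Z, \qquad \Phi(p,e) = (\pi(p), z_1, \dots, z_m), \quad \text{where } s_i(p) = z_i e_i.
\]
By Lemma \ref{L:line}, this smooth map does take values in $Z$. It is $\T$-invariant and $\TT$-equivariant.

\begin{prop}
\label{P:bundle}
The map $\Phi : P \to Z$ is a principal $\T$-bundle.
\end{prop}

\begin{proof}
It suffices to show that $\Phi$ is a surjective submersion and that $\T$ acts simply transitively on each fibre. Fix $(q,z) \in Z$ and $p \in \pi^{-1}(q)$, and let
\[
I = \{ i \mid z_i = 0 \} = \{ i \mid q \in F_i \}, \qquad E = \{ \dot q \in \R^2 \mid (df_i)_q(\dot q) = 0 \text{ for all } i \in I \}.
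\]
Take the neighbourhood \eqref{E:chart} at $p$. Then $d = |I|$, and we may index the coordinates of $\C^d$ by $I$, so that $M_i = \{w_i = 0\}$. At $p$, the derivative of $\pi$ vanishes on $\C^d$ and maps $\R^{2-d}$ isomorphically onto $E$. For $i \in I$, the derivative of $s_i$ vanishes on $\{w_i = 0\}$ and maps the $w_i$-line isomorphically onto $(L_i)_p$. We thus have a $\T_p$-equivariant, real-linear isomorphism
\begin{equation}
\label{E:iso}
\big( (ds_i)_{i \in I},\, d\pi \big) : \C^d \x \R^{2-d} \lra \Big( \bigoplus_{i \in I} (L_i)_p \Big) \x E.
\end{equation}

A point $(p,e)$ lies in $\Phi^{-1}(q,z)$ if and only if $e_i$ is the unit vector $s_i(p)/z_i$ for every $i \notin I$. The unit vectors $e_i$, $i \in I$, are arbitrary, and by \eqref{E:iso} the group $\T_p$ permutes these choices simply transitively. Since $\pi^{-1}(q) = \T/\T_p$, the fibre is non-empty and $\T$ acts simply transitively on it.

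A tangent vector $(\dot q, \dot z)$ to $Z$ at $(q,z)$ satisfies $2\operatorname{Re}(\bar z_i \dot z_i) = df_i(\dot q)$ for all $i$. Hence $\dot q \in E$, and the kernel of the linear map
\[
\rho : (\dot q, \dot z) \longmapsto \big( (\dot z_i)_{i \in I},\, \dot q \big) \in \C^I \x E
\]
is the tangent space to the $\TT$-orbit. By equivariance, this kernel lies in the image of $d\Phi$ at $(p,e)$. On the other hand, if a tangent vector to $P$ at $(p,e)$ projects to the vector $v$ at $p$, then $\rho \circ d\Phi$ sends it to $\big( (ds_i(v)/e_i)_{i \in I},\, d\pi(v) \big)$. So $\rho \circ d\Phi$ is onto by \eqref{E:iso}, and therefore $d\Phi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
By hypothesis, some effective $\T^{n-2}$ action on $M$ preserves a metric of non-negative curvature. Its orbit space has at most four edges by Lemma \ref{L:GB}. By Lemma \ref{L:betti}, so does the orbit space of the given smooth action. Proposition \ref{P:bundle} and Lemma \ref{L:recognize} now show that the given action is equivariantly diffeomorphic to the action of $\TT/\K$ on $Z/\K$, which is consequently effective. By Lemma \ref{L:biq}, this is an isometric action on a normal biquotient.
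\end{proof}

\begin{rem}
The torus $\K$ has dimension $m - (n-2) = b_2(M)$. When $m = 4$, a suitable bi-invariant metric on $\SO(4)^2$ induces the product of the round metrics on $\sph^3 \x \sph^3$, so that $Z/\K$ is one of the biquotients of $\sph^3 \x \sph^3$ used in \cite{GK}. The diffeomorphism types of these quotients, which are discussed there, play no role in the proof above.
\end{rem}

\end{document}
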